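\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\ZP}{\mathbb{ZP}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}

\title{$\mathcal{A}=\mathcal{U}$, One Prime at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60, 13B30}

\begin{document}

\begin{abstract}
We give a short, direct proof of Muller's theorem that $\A=\U$ for acyclic
and locally acyclic cluster algebras, with coefficients in any semifield.
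\end{abstract}

\maketitle

\section{Introduction}

A \emph{cluster algebra}, in the sense of Fomin and Zelevinsky~\cite{FZ02}, is
a ring of rational functions whose generators are produced by a recursion
called mutation. The generators are grouped into overlapping transcendence
bases, called clusters.

\subsection{Upper cluster algebras}

The functions which are Laurent polynomials in every cluster of a cluster
algebra $\A$ form a ring $\U\supseteq\A$, the \emph{upper cluster algebra}.
Berenstein, Fomin and Zelevinsky defined this ring in~\cite{BFZ05}, and proved
$\A=\U$ for acyclic $\A$ under a coprimality hypothesis. Muller removed that
hypothesis, and extended the result to the \emph{locally acyclic} cluster
algebras of~\cite{Mul13}.

\begin{theorem}[\cite{Mul14}]\label{thm:main}
Every acyclic cluster algebra, and every locally acyclic cluster algebra, is
equal to its upper cluster algebra.
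\end{theorem}

The simplest earlier proof known to us is the one in~\cite{Mul14}; its
extension to other ground rings in~\cite{BMS19} has the same structure. It is
an induction on the rank. One freezes variables to get cluster algebras of
smaller rank over larger semifields, and compares these and their upper cluster
algebras with $\A$ and $\U$. The inductive hypothesis then shows that the new
algebras are localizations of $\A$. Finally, their covers are composed into a
cover of $\A$ by cluster algebras with zero exchange matrix, which are treated
separately.

\subsection{A direct proof}

Here we fix a prime ideal first, and let it tell us which variables to invert.
Both cases of Theorem~\ref{thm:main} then follow from one statement, valid in
every cluster algebra (Proposition~\ref{prop:local}):
\begin{quote}
\emph{If $\p$ is a prime ideal of $\A$, and some seed has no directed cycle of
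variables lying in $\p$, then $\U\subseteq\A_\p$.}
\end{quote}
Its proof consists of splitting an element of $\U$ into homogeneous components.
There is no induction on the rank, no change of semifield, and no second upper
cluster algebra. We never need to show that a freezing is a localization, or to
construct or compose covers. Freezing is mentioned only because the definition
of `locally acyclic' refers to it.

The argument also gives more. For an acyclic seed, it shows that the $n$
initial variables and their $n$ mutations generate $\U$. Deducing this from
Theorem~\ref{thm:main} would require \cite[Theorem~1.20]{BFZ05}. The only result
we quote is the Laurent phenomenon, and the inclusion $\U\subseteq\A$ does not
use it.

The ingredients have precedents, and what this note contributes is the shorter
route. Checking $\A=\U$ locally is the idea of~\cite{Mul13,Mul14}.
Lemma~\ref{lem:arrows} is due to Muller \cite[Section~3.2]{Mul12}, who proved it
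for complex points and used it to study the Weil--Petersson form one point at a
time; see also \cite[Section~3.1]{LS23}. The grading in
Proposition~\ref{prop:local} is a form of the comparison of coefficients in
\cite[Lemma~6.2]{BFZ05} and \cite[Proposition~3]{Mul14}.

\section{Cluster algebra background}

We work in the generality of~\cite{Mul14}: normalized coefficients in any
semifield, and skew-symmetrizable exchange matrices.

\subsection{Seeds and mutation}

Fix a semifield $(\mathbb{P},\cdot,\oplus)$. Its multiplicative group is
torsion-free, so the group ring $\ZP$ is a domain. Let $\F$ be a field of
rational functions in $n$ variables over the fraction field of $\ZP$. A
\emph{seed} $(\x,\y,\B)$ consists of a free generating set
$\x=(x_1,\dots,x_n)$ of this field extension (the \emph{cluster}), a tuple
$\y\in\mathbb{P}^n$, and a skew-symmetrizable\footnote{We only use the
consequence that $\B_{jk}>0$ if and only if $\B_{kj}<0$.} integer $n\times n$
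matrix $\B$.

Write $[b]_+=\max(b,0)$. \emph{Mutation} at $k$ replaces $x_k$ by the element
$x_k'$ defined by
\begin{equation}\label{eq:exchange}
x_kx_k'=\frac{y_k}{y_k\oplus1}\,M_k^+ +\frac{1}{y_k\oplus1}\,M_k^-,
\qquad M_k^\pm:=\prod_j x_j^{[\pm\B_{jk}]_+},
\end{equation}
and keeps the rest of the cluster. It inverts $y_k$, negates the $k$th row and
column of $\B$, and for $i,j\neq k$ makes the replacements
\begin{equation}\label{eq:mutation}
y_i\mapsto y_i\,y_k^{[\B_{ki}]_+}(y_k\oplus1)^{-\B_{ki}},
\qquad
\B_{ji}\mapsto\B_{ji}+\tfrac12\big(|\B_{jk}|\B_{ki}+\B_{jk}|\B_{ki}|\big).
\end{equation}
The two coefficients in~\eqref{eq:exchange} lie in $\mathbb{P}$, so they are
units of $\ZP$.

Draw an \emph{arrow} $j\to k$ whenever $\B_{jk}>0$. Thus $x_j$ occurs in
$M_k^+$ exactly when $j\to k$, and in $M_k^-$ exactly when $k\to j$. A
\emph{directed cycle} of a seed is a directed cycle of these arrows.

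\subsection{Cluster algebras}

Consider all seeds reached from a given one by mutations and permutations of
the indices. The \emph{cluster algebra} $\A$ is the $\ZP$-subalgebra of $\F$
generated by their clusters, and the \emph{upper cluster algebra} is
\[
\U:=\bigcap_{\text{clusters }\x}\ZP[x_1^{\pm1},\dots,x_n^{\pm1}].
\]
The \emph{Laurent phenomenon} \cite[Theorem~3.1]{FZ02} is the inclusion
$\A\subseteq\U$.

\section{Localization at a prime}

Fix a seed $(\x,\y,\B)$ of any cluster algebra $\A$. Let $R$ be a subring of
$\F$ which contains $\ZP[x_1,x_1',\dots,x_n,x_n']$, for instance $\A$ itself.
Let $\p$ be a prime ideal of $R$, with local ring $R_\p\subseteq\F$, and set
\[
S:=\{i\mid x_i\in\p\}.
\]

\begin{lemma}[cf.~\cite{Mul12}]\label{lem:arrows}
If $S$ contains no directed cycle, then $\B_{jk}=0$ for all $j,k\in S$.
\end{lemma}

\begin{proof}
Suppose $j\to k$ with $j,k\in S$. Then $x_kx_k'$ and $M_k^+$ lie in $\p$, so
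$M_k^-\in\p$ by~\eqref{eq:exchange}. As $\p$ is prime, there is an arrow
$k\to\ell$ with $\ell\in S$. So every arrow in $S$ is followed by another, and
the finite set $S$ contains a directed cycle.
\end{proof}

\begin{proposition}\label{prop:local}
If $S$ contains no directed cycle, then $\U\subseteq R_\p$.
\end{proposition}

\begin{proof}
Let $D:=\ZP[x_j^{\pm1}\mid j\notin S]$, a subring of $R_\p$. By
Lemma~\ref{lem:arrows}, $x_ix_i'\in D$ for each $i\in S$. By the same lemma
and~\eqref{eq:mutation}, mutating at $k\in S$ changes neither $y_i$ nor the
$i$th column of $\B$ for any other $i\in S$, and so it preserves the exchange
relation at~$i$. Hence, for every $I\subseteq S$, replacing $x_i$ by $x_i'$ for
all $i\in I$ gives a cluster $\x_I$.

Grade the ring $\operatorname{Frac}(D)[x_i^{\pm1}\mid i\in S]$, which contains
$\U$, by exponent vectors in $\mathbb{Z}^S$. For $i\in S$, the elements $x_i$
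and $x_i'$ are homogeneous units of degrees $e_i$ and $-e_i$. The Laurent ring
of $\x_I$ is therefore spanned over $D$ by one homogeneous element of each
degree $\alpha\in\mathbb{Z}^S$, namely
\[
m_{I,\alpha}:=\prod_{i\in S\setminus I}x_i^{\alpha_i}\,
\prod_{i\in I}(x_i')^{-\alpha_i}.
\]
So if $a\in\U$, its component $a_\alpha$ of degree $\alpha$ lies in
$D\,m_{I,\alpha}$ for every $I\subseteq S$. Choose $I=\{i\in S\mid\alpha_i<0\}$.
Then $m_{I,\alpha}$ has no negative exponents and lies in $R$. Hence every
$a_\alpha$ lies in $R_\p$, and so does their finite sum~$a$.
\end{proof}

\begin{example}
Take $\mathbb{P}=\{1\}$ and the seed of type $A_3$ with arrows
$1\to2\leftarrow3$, so that
\[
x_1x_1'=x_3x_3'=1+x_2,\qquad x_2x_2'=1+x_1x_3.
\]
If $S=\{1,3\}$, then $D=\mathbb{Z}[x_2^{\pm1}]$, and a component of degree
$(-1,-1)$ has the form
\[
\frac{c}{x_1x_3}=\frac{c}{(1+x_2)^2}\,x_1'x_3',\qquad c\in D.
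\]
It is Laurent in the cluster $(x_1',x_2,x_3')$ exactly when $(1+x_2)^2$ divides
$c$ in $D$, and then it visibly lies in $R_\p$. Single mutations would not
suffice here: for $c=1+x_2$, this element is Laurent in $\x$ and in all three
adjacent clusters, but is not in~$\U$.
\end{example}

\section{Acyclic and locally acyclic cluster algebras}

It remains to apply Proposition~\ref{prop:local} at every maximal ideal, using
the standard fact\footnote{If $a$ lies in every $R_\m$, then the ideal
$\{r\in R\mid ra\in R\}$ lies in no maximal ideal, so it contains~$1$.} that any
domain $R$ satisfies
\begin{equation}\label{eq:intersect}
R=\bigcap_{\m\text{ maximal}}R_\m .
\end{equation}

\subsection{Acyclic cluster algebras}

A seed with no directed cycle is called \emph{acyclic}, and so is a cluster
algebra possessing such a seed.

\begin{corollary}\label{cor:acyclic}
If $(\x,\y,\B)$ is an acyclic seed of $\A$, then
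\[
\ZP[x_1,x_1',\dots,x_n,x_n']=\A=\U.
\]
\end{corollary}

\begin{proof}
Let $R$ be the ring on the left. Proposition~\ref{prop:local} applies to every
maximal ideal of $R$, so \eqref{eq:intersect} gives
$\U\subseteq R\subseteq\A\subseteq\U$.
\end{proof}

\subsection{Locally acyclic cluster algebras}

Let $(\x,\y,\B)$ be a seed of $\A$ and let $T$ be a set of indices.
\emph{Freezing} $T$ moves the variables $x_j$ with $j\in T$ into the semifield.
This produces a cluster algebra $\A^\dagger\subseteq\F$ whose initial exchange
matrix $\B^\dagger$ is $\B$ with the rows and columns in $T$
removed.\footnote{The new semifield is the product of $\mathbb{P}$ with the
tropical semifield on $\{x_j\mid j\in T\}$, and the new coefficients are
$y_i\prod_{j\in T}x_j^{\B_{ji}}$. Neither plays a role below.} If
$\A^\dagger=\A[x_j^{-1}\mid j\in T]$, it is called a \emph{cluster
localization} of~$\A$.

\begin{definition}[\cite{Mul13,Mul14}]\label{def:la}
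The cluster algebra $\A$ is \emph{locally acyclic} if each prime ideal $\p$ of
$\A$ satisfies $\p\A^\dagger\neq\A^\dagger$ for some acyclic cluster
localization $\A^\dagger$.
\end{definition}

The definition in~\cite{Mul14} asks for $\B^\dagger=0$, and is shown there to be
equivalent to this one. We do not need the equivalence: a zero matrix has no
directed cycle, so Definition~\ref{def:la} includes both versions.

\begin{corollary}\label{cor:la}
If $\A$ is locally acyclic, then $\U$ equals $\A$.
\end{corollary}

\begin{proof}
Let $\m$ be a maximal ideal of $\A$. Choose a seed $(\x,\y,\B)$ and a set $T$
whose freezing $\A^\dagger$ is an acyclic cluster localization with
$\m\A^\dagger\neq\A^\dagger$. For $j\in T$, the variable $x_j$ is a unit of
$\A^\dagger$, so $x_j\notin\m$.

Some sequence of mutations at indices outside $T$ makes $\B^\dagger$ acyclic.
Apply it to $(\x,\y,\B)$. This keeps each $x_j$ with $j\in T$, and
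by~\eqref{eq:mutation} it acts on the submatrix $\B^\dagger$ by the same
mutations. In the resulting seed of $\A$, every directed cycle meets $T$, and so
contains a variable outside $\m$. Proposition~\ref{prop:local}, with $R=\A$,
gives $\U\subseteq\A_\m$. Since $\m$ was arbitrary, \eqref{eq:intersect} gives
$\U\subseteq\A\subseteq\U$.
\end{proof}

Corollaries~\ref{cor:acyclic} and~\ref{cor:la} together prove
Theorem~\ref{thm:main}.

\end{document}
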